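\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\N}{\mathrm{N}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}

\begin{document}

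\title[Leading terms and congruences]{On leading terms and congruences for Rubin-Stark elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burns, Kurihara and Sano that the leading term conjecture for a finite abelian extension of global fields implies their refinement of the Mazur-Rubin-Sano congruences. Starting from a Tate sequence, we show that the conjecture makes the equivariant $L$-function asymptotic, at $s=0$, to a determinant of the form $\det(\psi+s\ell)$. The two Rubin-Stark elements to be compared can both be read off from this determinant, and the congruence follows on expanding it by rows. The argument uses only class field theory, group cohomology and linear algebra. It also recovers the description of a higher Fitting ideal of the Selmer group of $\GG_m$ in terms of Rubin-Stark elements.
\end{abstract}

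\maketitle

\section{Introduction}

The refined class number formulas conjectured by Gross \cite{G} and Darmon \cite{D} are analogues of Dirichlet's formula in which local reciprocity maps take the place of logarithms. Mazur and Rubin \cite{MR} and Sano \cite{sano} found a common generalization, in the form of a congruence between Rubin-Stark elements of different ranks. Burns, Kurihara and Sano \cite{BKS} sharpened this congruence and deduced it from the leading term conjecture. The purpose of this article is to give a simpler proof of their theorem.

\subsection{}\label{setting}
Let $K/k$ be a finite abelian extension of global fields with group $G$. Let $S$ be a finite non-empty set of places of $k$ containing the archimedean places and those that ramify in $K$. Let $T$ be a finite set of places, disjoint from $S$, such that the group $\cO_{K,S,T}^\times$ of $S$-units of $K$ congruent to $1$ at all places above $T$ is torsion-free. Finally, let $L$ be an intermediate field of $K/k$, and let $V\subseteq V'\subsetneq S$ be sets of places that split completely in $K$ and in $L$ respectively.

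The leading term conjecture ${\rm LTC}(K/k)$ is recalled in \S\ref{secltc} and the congruence ${\rm MRS}(K/L/k,S,T,V,V')$ in \S\ref{secmrs}. We shall prove the following result, which is \cite[Th. 1.1]{BKS}.

\begin{theorem}\label{main}
Assume ${\rm LTC}(K/k)$. Then, for all data as above, the Rubin-Stark conjecture holds for $(K/k,S,T,V)$ and for $(L/k,S,T,V')$, and ${\rm MRS}(K/L/k,S,T,V,V')$ is valid.
\end{theorem}

The hypothesis is known when $K$ is abelian over $\QQ$ \cite{BG,F} and when $k$ is a function field \cite{Bgeo}. As a by-product we recover, in \S\ref{secfitt}, the formula for Fitting ideals given in \cite[Th. 1.5(i)]{BKS}. The remaining results of \cite{BKS} are not treated here.

\subsection{}
Burns \cite[Th. 3.1]{B} was the first to derive congruences of this kind from the leading term conjecture, and Sano \cite[Th. 3.22]{sano} used his result to obtain part of Theorem \ref{main} under further hypotheses. The complete proof in \cite{BKS} has four ingredients:
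\begin{itemize}
\item[(a)] a `Weil-\'etale' complex attached to $(S,T)$, which is built from \'etale cohomology and then compared with Tate sequences \cite[\S2.2, Prop. 3.4]{BKS};
\item[(b)] a description of the Rubin-Stark elements of $K$ and $L$ as contractions of a zeta element and of its norm \cite[Lem. 4.2, Lem. 4.3, Th. 5.13, Cor. 5.14]{BKS};
\item[(c)] a comparison of the differential of the complex with reciprocity maps \cite[Lem. 5.20]{BKS}, which rests on the computations of \cite[\S10]{B};
\item[(d)] an embedding of Rubin lattices in exterior powers of a projective module, and a study of Darmon's norm operator on those exterior powers \cite[Lem. 4.7, Prop. 4.12, Prop. 4.17, Lem. 5.21]{BKS}.
\end{itemize}
The later treatments that we know of, such as \cite{BS}, \cite{BST} and \cite{BH}, carry this method over to other Galois representations, again by means of perfect complexes and Bockstein maps.

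\subsection{}
Our proof rests on two observations. The first is that it pays to keep the variable $s$. The leading term conjecture gives a relation
\[ \theta_{K/k,S,T}(s)\sim\det(\psi+s\ell)\qquad(s\to0), \]
where $\psi$ is integral and $\ell$ is made of logarithms (Proposition \ref{pencil}). This relation does not mention orders of vanishing, so it is easy to manipulate. To delete a split place from $S$, one divides a row by $s\log\N v$. To pass from $K$ to $L$, one reduces the entries to $\RR[\Gal(L/k)]$ and takes a factor $s$ out of each row indexed by $V'$. An ordinary Tate sequence therefore suffices in place of (a), and (b) becomes the fact that two alternating forms of top degree which agree on a basis are equal. Since we never leave the Tate sequence, (c) reduces to the definitions of Tate's class and of the reciprocity map.

The second observation is that a Rubin lattice is a dual lattice over $\ZZ$, so that the congruence can be tested on $\ZZ$-valued functionals. These turn Darmon's operator into the projection $\ZZ[G]\to\ZZ[\Gal(K/L)]$, and (d) is replaced by Lemma \ref{dual}.

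We use no lemma of \cite{BKS}, but several ideas are borrowed. The use of a presentation adapted to the places in $S$, whose rows lie in augmentation ideals and compute reciprocity maps, is due to Burns \cite{B}. Proposition \ref{minor} is a version of \cite[Th. 5.13, Cor. 5.14]{BKS}, and the final row expansion is the mechanism behind \cite[Lem. 5.21]{BKS}. Split places are removed by means of valuations in \cite[\S5]{R}. Lemma \ref{dual} extends to all ranks a computation made in rank one in \cite[Prop. 2.15]{sano}. Finally, reading a regulator as the leading coefficient of a characteristic polynomial is a familiar device over function fields and in Iwasawa-theoretic descent (as in \cite{BG}).

\subsection{}\label{notation}
We end the introduction by fixing notation. Put $H=\Gal(K/L)$ and $U=\cO_{K,S,T}^\times$, so that $U^H=\cO_{L,S,T}^\times$. Write $S=\{v_0,\dots,v_n\}$ with $V=\{v_1,\dots,v_r\}$ and $V'=\{v_1,\dots,v_{r'}\}$. For each place $v_i$ we fix a place $w_i$ of $K$ above it and write $G_i$ for its decomposition group.

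For a finite set $\Sigma\supseteq S$, let $X_{K,\Sigma}$ be the group of formal $\ZZ$-linear combinations of places of $K$ above $\Sigma$ with coefficient sum zero. Let
\[ \lambda_{K,\Sigma}:\RR\cO_{K,\Sigma}^\times\xrightarrow{\ \sim\ }\RR X_{K,\Sigma},\qquad a\mapsto-\sum_w\log|a|_w\,w \]
be the Dirichlet regulator. Here $\RR M=\RR\otimes_\ZZ M$, and similarly for $\QQ$ and $\CC$. If $\Sigma\cap T=\emptyset$, then $\theta_{K/k,\Sigma,T}(s)$ is the meromorphic continuation of
\[ \prod_{v\in T}(1-\Fr_v^{-1}\N v^{1-s})\prod_{v\notin\Sigma}(1-\Fr_v^{-1}\N v^{-s})^{-1}. \]
For a character $\chi$ of $G$ with idempotent $e_\chi$ one has, by \cite[Chap. I, Prop. 3.4]{T2},
\begin{equation}\label{order}
\ord_{s=0}\,\chi(\theta_{K/k,\Sigma,T}(s))=\dim_\CC e_\chi\CC\cO_{K,\Sigma}^\times .
\end{equation}
The leading coefficients of these functions form an element $\theta^*_{K/k,\Sigma,T}(0)$ of $\RR[G]^\times$. For group-ring-valued functions, $f(s)\sim g(s)$ means that $\chi(f(s))/\chi(g(s))\to1$ as $s\to0$ for every $\chi$.

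For a subgroup $D$ of $G$ we write $I(D)$ for the augmentation ideal of $\ZZ[D]$ and $\N_D$ for the sum of the elements of $D$. The coefficient of $1$ in an element $x$ of a group ring is $c(x)$. The map $\pr_D:\ZZ[G]\to\ZZ[D]$ discards the terms outside $D$. It is $\ZZ[D]$-linear and
\begin{equation}\label{pr}
\pr_D(x)=\sum_{\sigma\in D}c(\sigma x)\sigma^{-1}\equiv c(\N_Dx)\pmod{I(D)}.
\end{equation}
The image of $x\in\CC[G]$ in $\CC[G/H]$ is $\overline x$, so that $c(\N_Hx)=c(\overline x)$.

For a $G$-module $M$ put $M^*=\Hom_G(M,\ZZ[G])$. There is a bijection
\begin{equation}\label{frob}
M^*\xrightarrow{\ \sim\ }\Hom_\ZZ(M,\ZZ),\quad f\mapsto c\circ f,\qquad\text{and}\qquad f(m)=\sum_{g\in G}c(f(gm))g^{-1}.
\end{equation}
Duals and exterior powers of $M^H$ are taken over $\ZZ[G/H]$, and all others over $\ZZ[G]$. For $f\in M^*$ define $f^H\in(M^H)^*$ by $f(m)=\N_Hf^H(m)$. Under (\ref{frob}) this is restriction to $M^H$. The induced map on exterior powers is written $\Phi\mapsto\Phi^H$; in degree zero it is $x\mapsto\overline x$. Finally, we put
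\[ (f_1\wedge\dots\wedge f_t)(m_1\wedge\dots\wedge m_t)=\det(f_i(m_j)), \]
and contraction by $\Psi\in\bigwedge^jM^*$ is normalized by $\Phi(\Psi(m))=(\Psi\wedge\Phi)(m)$.

\section{Tate sequences and the leading term conjecture}

In this section we state the leading term conjecture and turn it into an asymptotic formula for $\theta_{K/k,S,T}(s)$.

\subsection{Tate's class}
Let $\Sigma\supseteq S$ be a finite set with $\Cl_\Sigma(K)=0$, and put $X=X_{K,\Sigma}$. For a place $w$ of $K$ above $v\in\Sigma$, let $w^*:X\to\ZZ$ be the coefficient of $w$ and let $\alpha_w\in H^2(G_w,K_w^\times)$ be the local fundamental class. All connecting maps in Tate cohomology are denoted by $\partial$.

We need two standard properties of Tate's class $\alpha\in H^2(G,\Hom_\ZZ(X,\cO_{K,\Sigma}^\times))$; see \cite{T1} and \cite[Chap. II, \S5]{T2}. Firstly, there is an exact sequence
\begin{equation}\label{tate}
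0\longrightarrow\cO_{K,\Sigma}^\times\longrightarrow A\stackrel{\psi}{\longrightarrow}B\stackrel{\pi}{\longrightarrow}X\longrightarrow0,
\end{equation}
with $A$ and $B$ finitely generated and cohomologically trivial, whose class $\partial\partial({\rm id}_X)$ is $\alpha$. Such a sequence is called a Tate sequence. For every subgroup of $G$, its double connecting map $\partial\partial$ is cup product with $\alpha$.

Secondly, $\alpha$ is by construction compatible with the local classes: $\alpha$ and $\alpha_w$ have the same image in $H^2(G_w,\Hom_\ZZ(X,K_w^\times))$ under the maps induced by $\cO_{K,\Sigma}^\times\subset K_w^\times$ and by $w^*$. Thus, for $x\in\widehat H^{-2}(G_w,X)$, the image of $\alpha\cup x$ in $\widehat H^0(G_w,K_w^\times)$ is $\alpha_w\cup w^*(x)$.

The reciprocity map $\rec_w:k_v^\times\to G_w$ is defined by inverting cup product with $\alpha_w$, where $\widehat H^{-2}(G_w,\ZZ)$ is identified by $\partial$ with $I(G_w)/I(G_w)^2\cong G_w$ (see \cite[Chap. XI, \S3]{Se}). Hence, for $x$ as above and $a\in(\cO_{K,\Sigma}^\times)^{G_w}$,
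\begin{equation}\label{cft}
\partial\partial x=[a]\quad\Longrightarrow\quad\partial(w^*(x))=\rec_w(a)-1\ \text{ in } I(G_w)/I(G_w)^2.
\end{equation}

\subsection{The conjecture}\label{secltc}
Given (\ref{tate}), choose a decomposition $\RR A=\RR\cO_{K,\Sigma}^\times\oplus C$ of $\RR[G]$-modules, and an $\RR[G]$-linear map $\widetilde\lambda:\RR A\to\RR B$ with $\pi\circ\widetilde\lambda=\lambda_{K,\Sigma}$ on the first summand and $\widetilde\lambda=\psi$ on $C$. Then $\widetilde\lambda$ is bijective and its determinant is independent of the choices. We regard $\det_G(A)$ and $\det_G(B)$ as invertible lattices in the top exterior powers of $\RR A$ and $\RR B$.

\begin{conjecture}[${\rm LTC}(K/k)$]\label{ltc}
For $\Sigma$ and (\ref{tate}) as above, one has
\[ \det(\widetilde\lambda)({\det}_G(A))=\theta^*_{K/k,\Sigma,\emptyset}(0)\cdot{\det}_G(B). \]
\end{conjecture}

\begin{remark}
This is the conjecture of \cite[\S6.3]{B} and \cite[Conj. 3.1]{BKS}, with the map $\vartheta_{\lambda_{K,\Sigma}}$ of \cite{BKS} written out. It is independent of $\Sigma$ and of the Tate sequence, and for number fields it is the equivariant Tamagawa number conjecture for $(h^0({\rm Spec}\,K),\ZZ[G])$ \cite[Rem. 6.2]{B}. In \cite[Conj. 3.6]{BKS} it is restated, equivalently, in terms of zeta elements. We have no need of that restatement.
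\end{remark}

\subsection{The $L$-function as a determinant}

\begin{proposition}\label{pencil}
Assume ${\rm LTC}(K/k)$. Then there exist a finitely generated projective $G$-module $P\supseteq U$ of rank $d\ge n$, a generator $z$ of $\bigwedge^dP$, and elements $\psi_1,\dots,\psi_d\in P^*$ and $\ell_1,\dots,\ell_d\in\RR P^*$ with the following properties.
\begin{itemize}
\item[(i)] $U$ is the common kernel of the $\psi_i$. In particular, $P/U$ is torsion-free.
\item[(ii)] $\theta_{K/k,S,T}(s)\sim\bigl((\psi_1+s\ell_1)\wedge\dots\wedge(\psi_d+s\ell_d)\bigr)(z)$.
\item[(iii)] If $i\le n$ and $a\in U$, then $\ell_i(a)w_i=-\sum_{w\mid v_i}\log|a|_w\,w$.
\item[(iv)] If $i\le n$, then there are $f_{i,\sigma}\in P^*$ such that $\psi_i=\sum_{\sigma\in G_i}(\sigma-1)f_{i,\sigma}$ and, for all $a\in U^{G_i}$,
\[ \rec_{w_i}(a)-1\equiv\sum_{\sigma\in G_i}(\sigma-1)\,c(f_{i,\sigma}(a))\pmod{I(G_i)^2}. \]
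\end{itemize}
\end{proposition}

\begin{proof}
By Chebotarev's theorem there are places $v_{n+1},\dots,v_m$ outside $S\cup T$, split completely in $K$, such that the ray class group $\Cl_\Sigma^T(K)$ vanishes for $\Sigma=\{v_0,\dots,v_m\}$. Thus $\Cl_\Sigma(K)=0$, and $\cO_{K,\Sigma}^\times$ surjects onto the product $\FF_T^\times$ of the multiplicative groups of the residue fields of $K$ above $T$. The kernel $U'=\cO_{K,\Sigma,T}^\times$ is torsion-free, since $U$ is.

\smallskip
\emph{The module $P$.} Let $F$ be free over $\ZZ[G]$ with basis $b_1,\dots,b_d$, where $d=m+|G|$. Define a surjection $\pi:F\to X$ by sending $b_i$ to $w_i-w_0$ for $i\le m$, and the remaining $b_i$ to the elements $(g-1)w_0$ with $g\in G$. In terms of the dual basis,
\begin{equation}\label{adapted}
\text{the part of $\pi(y)$ supported above $v_i$ is $b_i^*(y)w_i$}\qquad(y\in F,\ 1\le i\le m).
\end{equation}
We may take this $\pi:F\to X$ as the last map in (\ref{tate}). Indeed, given a Tate sequence with middle terms $A_0\to B_0$, lift $\pi$ to $F\to B_0$ and let $A=A_0\times_{B_0}F$. This preserves the class, and $A$ is cohomologically trivial because it is the kernel of a surjection $A_0\oplus F\to B_0$. Put $Z=\ker(\pi)=\psi(A)$.

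One has $\FF_T^\times\cong\bigoplus_{v\in T}\ZZ[G]/(\delta_v)$, where $\delta_v=1-\Fr_v^{-1}\N v$ is not a zero divisor. Since $\Ext_G^j(Z,\ZZ[G])=\Ext_\ZZ^j(Z,\ZZ)=0$ for $j>0$, it follows that $\Ext^1_G(Z,\FF_T^\times)=0$. So the surjection $\cO_{K,\Sigma}^\times\to\FF_T^\times$ extends to $A$. The kernel $P$ of the extension lies in an exact sequence
\begin{equation}\label{seqP}
0\longrightarrow U'\longrightarrow P\stackrel{\psi}{\longrightarrow}F\stackrel{\pi}{\longrightarrow}X\longrightarrow0.
\end{equation}
It is torsion-free and cohomologically trivial, hence projective \cite[Chap. IX, \S5]{Se}, and $\det_G(P)=(\prod_{v\in T}\delta_v)\det_G(A)$. The conjecture therefore provides a generator $z$ of $\bigwedge^dP$ with
\begin{equation}\label{z}
\det(\widetilde\lambda)(z)=\theta^*_{K/k,\Sigma,T}(0)\,b_1\wedge\dots\wedge b_d.
\end{equation}

\smallskip
\emph{The determinant for $\Sigma$.} Let $\ell:\RR P\to\RR F$ be any $\RR[G]$-linear map with $\pi\circ\ell=\lambda_{K,\Sigma}$ on $\RR U'$. Let $\widetilde\lambda_s$ be equal to $\ell$ on $\RR U'$ and to $\psi+s\ell$ on $C$. Then $\widetilde\lambda_0$ is a possible choice of $\widetilde\lambda$, and
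\[ \psi+s\ell=\widetilde\lambda_s\circ(s\cdot{\rm id}_{\RR U'}\oplus{\rm id}_C). \]
Taking determinants on each $\chi$-component and using (\ref{order}) and (\ref{z}), we obtain
\begin{equation}\label{big}
\theta_{K/k,\Sigma,T}(s)\sim\Bigl(\bigwedge_{1\le i\le d}(b_i^*\psi+s\,b_i^*\ell)\Bigr)(z).
\end{equation}

\smallskip
\emph{The determinant for $S$.} Let $n<i\le m$. As $P/U'$ is torsion-free, (\ref{frob}) gives $o_i\in P^*$ with $c\circ o_i=\ord_{w_i}$ on $U'$. Since $v_i$ splits completely, (\ref{adapted}) shows that $b_i^*\psi=0$ and that $b_i^*\ell=(\log\N v_i)\,o_i$ on $U'$. Only the restriction of $\ell$ to $\RR U'$ was constrained, so we may assume that the last equality holds on $P$. The $i$-th factor in (\ref{big}) is then $(s\log\N v_i)\,o_i$. On the other hand,
\[ \theta_{K/k,\Sigma,T}(s)=\theta_{K/k,S,T}(s)\prod_{n<i\le m}(1-\N v_i^{-s})\sim\theta_{K/k,S,T}(s)\prod_{n<i\le m}s\log\N v_i. \]
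Cancelling the common factors gives (ii), with
\[ (\psi_i,\ell_i)=\begin{cases}(o_i,0)&\text{if } n<i\le m,\\ (b_i^*\psi,\,b_i^*\ell)&\text{otherwise.}\end{cases} \]
Claim (i) holds because $U$ is the common kernel of the $o_i$ on $U'$, and (iii) follows from (\ref{adapted}).

\smallskip
\emph{Reciprocity.} Let $i\le n$ and $D=G_i$. By (\ref{adapted}) the values of $\psi_i$ annihilate $w_i$, and so lie in $I(D)\ZZ[G]$. As $P$ is projective, we can write $\psi_i=\sum_{\sigma\in D}(\sigma-1)f_{i,\sigma}$ with $f_{i,\sigma}\in P^*$. For the same reason any $a\in U^D$ is equal to $\N_Dp$ for some $p\in P$.

The element $\psi(p)$ is killed by $\N_D$. Since $F$ is free, its class in $\widehat H^{-1}(D,Z)$ is $\partial x$ for some $x\in\widehat H^{-2}(D,X)$, and then $\partial\partial x=[\N_Dp]=[a]$. By (\ref{adapted}), the map $\pr_D\circ b_i^*$ defines a morphism of exact sequences of $D$-modules
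\[ (0\to Z\to F\to X\to0)\longrightarrow(0\to I(D)\to\ZZ[D]\to\ZZ\to0) \]
which is $w_i^*$ on $X$. Hence $\partial(w_i^*(x))$ is the class of $\pr_D(\psi_i(p))$. Now (\ref{cft}) and (\ref{pr}) give, modulo $I(D)^2$,
\[ \rec_{w_i}(a)-1\equiv\sum_{\sigma\in D}(\sigma-1)\,\pr_D(f_{i,\sigma}(p))\equiv\sum_{\sigma\in D}(\sigma-1)\,c(f_{i,\sigma}(a)). \qedhere \]
\end{proof}

\section{Duality for Rubin lattices}

In this section we recall the lattices and maps that occur in the congruence, and describe them by means of $\ZZ$-valued functionals. Rubin's lattice \cite[\S1.2]{R} is
\[ {\bigcap}^rU=\Bigl\{u\in\QQ{\bigwedge}^rU:\ \Phi(u)\in\ZZ[G]\text{ for all }\Phi\in{\bigwedge}^rU^*\Bigr\}, \]
and the lattices $\bigcap^tU^H$ are defined in the same way over $\ZZ[G/H]$. The canonical map $\nu:\bigcap^rU^H\to\bigcap^rU$ and Darmon's operator $\mathcal N_H:\bigcap^rU\to(\bigcap^rU)\otimes_\ZZ\ZZ[H]$ are defined by
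\[ \Phi(\nu(u'))=\N_H\Phi^H(u')\ \text{ for all }\Phi\in{\bigwedge}^rU^*,\qquad\mathcal N_H(u)=\sum_{\sigma\in H}\sigma u\otimes\sigma^{-1}. \]
Put $\langle\Phi,u\rangle=c(\Phi(u))$. For any abelian group $Q$ we also write $\langle\Phi,\cdot\rangle$ for the induced map $(\bigcap^rU)\otimes_\ZZ Q\to Q$.

\begin{lemma}\label{dual}\
\begin{itemize}
\item[(i)] If $u\in\RR\bigwedge^rU$ and $\Phi(u)\in\ZZ[G]$ for all $\Phi\in\bigwedge^rU^*$, then $u\in\bigcap^rU$.
\item[(ii)] An element $\xi$ of $(\bigcap^rU)\otimes_\ZZ Q$ is zero if $\langle\Phi,\xi\rangle=0$ for all $\Phi\in\bigwedge^rU^*$.
\item[(iii)] One has $\langle\Phi,\nu(u')\rangle=c(\Phi^H(u'))$ and $\langle\Phi,\mathcal N_H(u)\rangle=\pr_H(\Phi(u))$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\QQ[G]$ is a product of fields, $\QQ\bigwedge^rU^*$ is the $\QQ[G]$-dual of $\QQ\bigwedge^rU$. So by (\ref{frob}) the $\QQ$-valued pairing $\langle\cdot,\cdot\rangle$ between these spaces is perfect. The coefficients of $\Phi(u)$ are the numbers $\langle g\Phi,u\rangle$ with $g\in G$, and hence $\bigcap^rU$ is the lattice dual to the image of $\bigwedge^rU^*$. This gives (i). It also shows that every homomorphism from the free abelian group $\bigcap^rU$ to $\ZZ$ has the form $\langle\Phi,\cdot\rangle$, which gives (ii). Claim (iii) follows from the definitions and (\ref{pr}).
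\end{proof}

\section{The congruences}

In this section we state the refined conjecture of Mazur-Rubin and Sano and prove Theorem \ref{main}.

\subsection{Formulation of the conjectures}\label{secmrs}
For $1\le j\le r'$ put $u_j=\lambda_{L,S}^{-1}(w_j|_L-w_0|_L)\in\RR U^H$. The Rubin-Stark element of $(L/k,S,T,V')$ is
\[ \epsilon_L=\theta_L^{(r')}\,u_1\wedge\dots\wedge u_{r'},\qquad\text{where }\ \theta_L^{(r')}=\lim_{s\to0}s^{-r'}\theta_{L/k,S,T}(s). \]
The Rubin-Stark conjecture \cite[Conj. B$'$]{R} asserts that $\epsilon_L\in\bigcap^{r'}U^H$. Taking $(K,V)$ in place of $(L,V')$, one obtains $\epsilon_K\in\RR\bigwedge^rU$.

Let $J$ be the ideal of $\ZZ[H]$ generated by $\prod_{r<i\le r'}I(G_i)$, so that $J=\ZZ[H]$ if $r=r'$. For $r<i\le r'$ define
\[ \Rec_i:U^H\longrightarrow\frac{I(G_i)\ZZ[G]}{I(H)I(G_i)\ZZ[G]},\qquad a\mapsto\sum_{\tau\in G/H}\tau^{-1}(\rec_{w_i}(\tau a)-1). \]
The exterior product of these maps is a homomorphism
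\[ \Rec:{\bigcap}^{r'}U^H\longrightarrow\Bigl({\bigcap}^rU^H\Bigr)\otimes_\ZZ J/I(H)J, \]
denoted by $\Rec_{V'\setminus V}$ in \cite{BKS}. It is defined by multilinearity, as in \cite[Prop. 2.7]{sano}: one writes $\Rec_i=\sum_jx_{i,j}\,h_{i,j}$ with $x_{i,j}\in I(G_i)$ and $h_{i,j}\in(U^H)^*$, and then
\begin{equation}\label{Rec}
\Rec(u')=\sum_{j_{r+1},\dots,j_{r'}}\Bigl(\bigwedge_{r<i\le r'}h_{i,j_i}\Bigr)(u')\otimes\prod_{r<i\le r'}x_{i,j_i}.
\end{equation}
We write $\nu$ also for the tensor product of $\nu$ with the inclusion of $J/I(H)J$ in $\ZZ[H]/I(H)J$. The following is \cite[Conj. 5.4]{BKS}.

\begin{conjecture}[${\rm MRS}(K/L/k,S,T,V,V')$]\label{mrs}
In $(\bigcap^rU)\otimes_\ZZ\ZZ[H]/I(H)J$ one has
\[ \mathcal N_H(\epsilon_K)=(-1)^{r(r'-r)}\,\nu(\Rec(\epsilon_L)). \]
In particular, the left hand side lies in the image of $\nu$.
\end{conjecture}

\subsection{Rubin-Stark elements as minors}
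From now on we assume ${\rm LTC}(K/k)$ and use the data of Proposition \ref{pencil}.

\begin{proposition}\label{minor}
For every $\Phi\in\bigwedge^{r'}P^*$ one has
\begin{equation}\label{minorL}
\Phi^H(\epsilon_L)=\overline{(\Phi\wedge\psi_{r'+1}\wedge\dots\wedge\psi_d)(z)},
\end{equation}
and $\epsilon_L$ belongs to $\bigcap^{r'}U^H$. In particular, taking $(L,V')=(K,V)$, one has $\epsilon_K\in\bigcap^rU$ and, for every $\Phi\in\bigwedge^rP^*$,
\begin{equation}\label{minorK}
\Phi(\epsilon_K)=(\Phi\wedge\psi_{r+1}\wedge\dots\wedge\psi_d)(z).
\end{equation}
\end{proposition}

\begin{proof}
We extend scalars to $\CC$, and first show that for $\Phi=\ell_1\wedge\dots\wedge\ell_{r'}$ both sides of (\ref{minorL}) are equal to $\theta_L^{(r')}$.

Let $i\le r'$, so that $G_i\subseteq H$. For $a\in U^H$ and $w\mid v_i$ one has $\log|a|_w=|G_i|\log|a|_{w|_L}$. Proposition \ref{pencil}(iii) therefore gives $\ell_i(a)w_i=-\sum_{g\in G}\log|a|_{gw_i|_L}\,gw_i$, whence
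\[ \ell_i^H(a)=|H|^{-1}\,\overline{\ell_i(a)}=-\sum_{\tau\in G/H}\log|a|_{\tau w_i|_L}\,\tau. \]
This is the $\RR[G/H]$-coefficient of $w_i|_L$ in $\lambda_{L,S}(a)$. Thus $(\ell_i^H(u_j))_{i,j}$ is the identity matrix, and the left hand side is $\theta_L^{(r')}$. Next, $\psi_i\in I(H)P^*$ for $i\le r'$ by Proposition \ref{pencil}(iv), so the image of Proposition \ref{pencil}(ii) in $\CC[G/H]$ reads
\[ \theta_{L/k,S,T}(s)\sim s^{r'}\,\overline{\Bigl(\ell_1\wedge\dots\wedge\ell_{r'}\wedge\bigwedge_{r'<i\le d}(\psi_i+s\ell_i)\Bigr)(z)}. \]
Hence the right hand side is also $\theta_L^{(r')}$.

Now apply a character $\chi$ of $G/H$. The two sides of (\ref{minorL}) become alternating $r'$-forms on the $d$-dimensional space $e_\chi\CC P^*$. Since the $\psi_i$ vanish on $U$, both forms factor through the quotient by the vectors $e_\chi\psi_{r'+1},\dots,e_\chi\psi_d$. If these vectors are independent, then the quotient has dimension $r'$, and evaluation at the $u_j$ shows that $e_\chi\ell_1,\dots,e_\chi\ell_{r'}$ is a basis of it. The forms agree on this basis, so they are equal. If the vectors are dependent, then the form on the right is zero. Its value $\chi(\theta_L^{(r')})$ is then zero, and so the form on the left is zero too. This proves (\ref{minorL}).

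Finally, $P/U^H$ is torsion-free because $P/U$ and $U/U^H$ are. By (\ref{frob}), every element of $(U^H)^*$ is therefore induced by $f^H$ for some $f\in P^*$. As the right hand side of (\ref{minorL}) lies in $\ZZ[G/H]$, Lemma \ref{dual}(i), applied to $(L,V')$, shows that $\epsilon_L\in\bigcap^{r'}U^H$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The Rubin-Stark conjecture has just been proved, and it remains to prove the congruence. For $\bs=(\sigma_i)$ in $G_{r+1}\times\dots\times G_{r'}$ put
\[ x_\bs=\prod_{r<i\le r'}(\sigma_i-1)\in J,\qquad\Psi_\bs=\bigwedge_{r<i\le r'}f_{i,\sigma_i}. \]
Proposition \ref{pencil}(iv) and (\ref{frob}) show that $\Rec_i=\sum_{\sigma\in G_i}(\sigma-1)f_{i,\sigma}^H$ on $U^H$. By multilinearity and (\ref{Rec}) we thus have the two parallel expansions
\[ \psi_{r+1}\wedge\dots\wedge\psi_{r'}=\sum_\bs x_\bs\Psi_\bs,\qquad\Rec(\epsilon_L)=\sum_\bs\Psi_\bs^H(\epsilon_L)\otimes x_\bs. \]

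Take any $\Phi\in\bigwedge^rU^*$ and lift it to $\bigwedge^rP^*$. By (\ref{minorK}),
\[ \Phi(\epsilon_K)=\sum_\bs x_\bs y_\bs,\qquad\text{where }\ y_\bs=(\Phi\wedge\Psi_\bs\wedge\psi_{r'+1}\wedge\dots\wedge\psi_d)(z)\in\ZZ[G]. \]
By (\ref{minorL}),
\[ \overline{y_\bs}=(\Phi^H\wedge\Psi_\bs^H)(\epsilon_L)=(-1)^{r(r'-r)}\,\Phi^H(\Psi_\bs^H(\epsilon_L)). \]
Lemma \ref{dual}(iii) and (\ref{pr}) now give, in $\ZZ[H]/I(H)J$,
\[ \langle\Phi,\mathcal N_H(\epsilon_K)\rangle=\sum_\bs x_\bs\,\pr_H(y_\bs)=\sum_\bs x_\bs\,c(\overline{y_\bs})=(-1)^{r(r'-r)}\langle\Phi,\nu(\Rec(\epsilon_L))\rangle. \]
Since $\Phi$ was arbitrary, Conjecture \ref{mrs} follows from Lemma \ref{dual}(ii). \qed

\begin{remark}
The formulas for $\Phi(\epsilon_K)$ and $\overline{y_\bs}$ show directly that $\Phi(\epsilon_K)$ lies in $J\ZZ[G]$ and is congruent to $(-1)^{r(r'-r)}\Phi^H(\Rec(\epsilon_L))$ modulo $I(H)J\ZZ[G]$. This is the refinement of Burns's conjecture that is stated in \cite[Conj. 5.9]{BKS}.
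\end{remark}

\section{Fitting ideals of the Selmer group}\label{secfitt}

In this section we deduce \cite[Th. 1.5(i)]{BKS} from (\ref{minorK}). Let $K_T^\times$ be the group of elements of $K^\times$ congruent to $1$ at all places above $T$. The Selmer group $\mathcal S_{S,T}(\GG_{m/K})$ of \cite[Def. 2.1]{BKS} is the quotient of $\Hom_\ZZ(K_T^\times,\ZZ)$, with its contragredient action, by the (possibly infinite) integral combinations of the valuations $\ord_w$ with $w$ not above $S\cup T$. Let $\#$ be the involution of $\ZZ[G]$ induced by $g\mapsto g^{-1}$.

\begin{theorem}
If ${\rm LTC}(K/k)$ is valid, then
\[ \Fitt_G^r(\mathcal S_{S,T}(\GG_{m/K}))=\Bigl\{\Phi(\epsilon_K)^\#:\ \Phi\in{\bigwedge}^rU^*\Bigr\}. \]
\end{theorem}

\begin{proof}
We use the notation of the proof of Proposition \ref{pencil}. As $\Cl_\Sigma^T(K)=0$, the valuations identify $K_T^\times/U'$ with the free abelian group on the places not above $\Sigma\cup T$. So the Selmer group is the quotient of $\Hom_\ZZ(U',\ZZ)$ by the $\ord_w$ with $w$ above $\Sigma\setminus S$. Since (\ref{seqP}) splits over $\ZZ$, the $\#$-semilinear bijection (\ref{frob}) identifies this quotient with $P^*/\sum_i\ZZ[G]\psi_i$. Here $\psi_1=\dots=\psi_r=0$, by Proposition \ref{pencil}(iv). Locally $P^*$ is free of rank $d$, and the $r$-th Fitting ideal of the quotient is generated by the maximal minors of the matrix with rows $\psi_{r+1},\dots,\psi_d$. As $z$ generates $\bigwedge^dP$, this ideal is the set of elements $(\Phi\wedge\psi_{r+1}\wedge\dots\wedge\psi_d)(z)$ with $\Phi\in\bigwedge^rP^*$. The result follows from (\ref{minorK}) and the surjectivity of $P^*\to U^*$.
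\end{proof}

\end{document}
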